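\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title{Total $Q$-prime curvature as a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\conj}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\rs}{r_\sharp}
\newcommand{\up}{\Upsilon}
\newcommand{\vt}{\vartheta}

\begin{document}

\begin{abstract}
By a theorem of K.~Hirachi, the integral of the $Q$-prime curvature over the
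boundary of a strictly pseudoconvex domain in a Stein manifold is a CR
invariant. We give a short proof in which no boundary value problem is solved:
the difference between the integrals for two pseudo-Einstein contact forms is
the residue of an exact form. The proof takes place in a collar, and so applies
to every compact strictly pseudoconvex real hypersurface. The same computation
gives the formal self-adjointness of the $P$-prime operator and identifies the
invariant with the logarithmic coefficient of a weighted volume.
\end{abstract}

\maketitle

\section{Introduction}

The CR $Q$-curvature, which Fefferman and Hirachi \cite{FH} modelled on
Branson's invariant of conformal geometry, is zero for every pseudo-Einstein
contact form. Case and Yang \cite{CY} discovered in dimension 3 that a secondary
invariant, the $Q$-prime curvature, takes its place, and Hirachi \cite{H1}
constructed it in all dimensions from the ambient metric. His main theorem says
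that, on the boundary $M$ of a strictly pseudoconvex domain in a Stein manifold,
the integral
$$
\conj Q'=\int_M Q'
$$
is the same for all pseudo-Einstein contact forms, and is thus a global CR
invariant. Marugame \cite{M} later removed the Stein hypothesis, and Takeuchi
\cite{T2} extended the theorem to curvatures twisted by characteristic forms.

In dimensions 3 and 5 the theorem can be checked from explicit formulas
\cite{CY}, \cite{CG}. The proofs for general dimension in \cite{H1}, \cite{M}
and \cite{T2} have a common core. One solves a Poisson equation for a complete
K\"ahler metric by induction on the order of vanishing at $M$. At the critical
order the induction fails and a logarithmic term has to be inserted; its
coefficient is $Q'$, or the associated operator $P'$. One then applies Green's
formula to these singular solutions and sorts out the logarithmic terms. The
shortest argument known to us is Marugame's second proof \cite[\S4]{M}, but it
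starts from the integral formula of \cite[Th.~5.6]{H1}, which is obtained in
just this way.

We show that this core can be omitted. What remains is short enough to be
described here. Let $r$ be Fefferman's defining function of a strictly
pseudoconvex domain in $\bC^{n+1}$, and let $\theta=-d^cr|_{TM}$. Put
$\rs=|z^0|^2r$ for $z^0\in\bC^*$. Let $\wt\Delta$ be the Laplacian of the
ambient metric $-dd^c\rs$, and $\Delta$ that of $\omega=-dd^c\log r$. By
definition,
$$
Q'=\wt\Delta^{n+1}\big(\log|z^0|^2\big)^2,\qquad
P'f=-\wt\Delta^{n+1}\big(f\log|z^0|^2\big)\qquad\text{on }\bC^*\times M,
$$
where $f$ is pluriharmonic. Any other pseudo-Einstein contact form is
$e^\up\theta$ with $\up$ pluriharmonic, and factoring a difference of squares
gives $\wh Q'-Q'=P'\up+\wh P'\up$. So we have to show that $P'\up$ has integral
zero.

For a form $\alpha$ of top degree with a pole along $M$, let $\Res\alpha$ be the
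coefficient of $\log\epsilon$ in $\int_{r>\epsilon}\alpha$. Integrals over $M$
are residues of forms with a simple pole, and the differential of a form with a
pole has no residue. Now a function $F$ of weight $-k$ satisfies
\begin{equation}\label{intro-shift}
\rs^{k+1}\wt\Delta F=\big(\Delta-k(n+1-k)\big)(\rs^kF),
\end{equation}
and $\Delta u\cdot\omega^{n+1}$ is exact for every $u$. Under $\Res$, therefore,
each factor $\wt\Delta$ is merely a multiplication by a number. Removing $n$ of
the $n+1$ factors leaves a first order expression in $\up$, and this too is
exact:
\begin{align*}
\int_MP'\up
&=\frac{(-1)^n(n!)^2}{n+1}
  \Res\Big(\rs\wt\Delta\big(\up\log|z^0|^2\big)\,\omega^{n+1}\Big)\\
&=-\frac{2(n!)^2}{n}\Res\,d\Big(r^{-n}\,d^c\up\wedge(dd^cr)^n\Big)=0.
\end{align*}

With a change of notation this proves the invariance of $\conj Q'$ for every
compact strictly pseudoconvex real hypersurface (Theorem \ref{main}). The proof
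uses neither a domain bounded by $M$, nor the Einstein equation, nor the
self-adjointness of any CR operator.

The two theorems that accompany the invariance in \cite{H1} come out of the same
computation. One is the formal self-adjointness of the critical GJMS operator
$P$ and of $P'$ (Theorem \ref{selfadj}). For an arbitrary contact form we find
\begin{equation}\label{intro-defect}
\int_M(f_1P'f_2-f_2P'f_1)
=2(-1)^n(n!)^2\int_M(f_1d^cf_2-f_2d^cf_1)\wedge\sigma^n,
\end{equation}
where $\sigma$ is a curvature form of the canonical bundle. The right-hand side
vanishes if the contact form is pseudo-Einstein, or if $M$ bounds a strictly
pseudoconvex domain in a K\"ahler manifold. The other is the expression of
$\conj Q'$ as a logarithmic coefficient (Theorem \ref{volume}).

In \S2 we fix the definitions and convert integrals of powers of $\wt\Delta$
into residues. This is applied to $P$ and $P'$ in \S3, and to $Q'$ in \S4. The
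proof of the invariance consists of \S\S\ref{ss-lap}--\ref{ss-res}, Lemma
\ref{pp-lem} and \S\ref{ss-inv}. The appendix, \S5, contains an extension
theorem that is needed only for the self-adjointness of $P'$ when the contact
form is not pseudo-Einstein.

\begin{rem}
The ingredients of the proof have precedents. The identity \eqref{intro-shift}
is in Gover--Graham \cite[Prop.~5.4]{GG}; we reprove it below. In conformal
geometry, Case and Yan \cite{CYan} proved self-adjointness theorems by
restricting ambient operators to the Poincar\'e space and taking logarithmic
coefficients, and our treatment of $P$ is a CR version of their argument.
Closely related integrations by parts occur in Gover--Waldron \cite{GW}, in
Case--Khaitan--Lin--Tyrrell--Yuan \cite{CKLTY} and, for CR manifolds, in
Hirachi's recent computation of first variations \cite{H2}. The closedness of
$d^c\up\wedge(dd^cr)^n$ is also the decisive point in \cite[\S4]{M}, and the
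last integral in \eqref{intro-defect}, with $f_1=1$, appears in \cite{T1}. We
claim no priority for these devices. Our contribution is to apply them directly
to the ambient definitions of $P'$ and $Q'$, so that the Poisson equation is
never needed.
\end{rem}

\medskip

\noindent
{\em Notations.}
We set $d^c=\frac i2(\conj\pa-\pa)$, so that $dd^c=i\pa\conj\pa$. On a complex
manifold of dimension $n+1$, a comparison of types gives
\begin{equation}\label{type}
du\wedge d^cv\wedge\eta=dv\wedge d^cu\wedge\eta
\qquad\text{for every $(n,n)$-form }\eta.
\end{equation}
We write $d\theta^n$ for $(d\theta)^n$, and $O(\rho^m)$ for $\rho^m$ times a
function or form that is smooth up to the boundary. Finally,
$$
b_n=(-1)^n(n!)^2.
$$

\section{The ambient metric and residues}

Throughout, $M$ is a compact strictly pseudoconvex real hypersurface, without
boundary, in a complex manifold $X$ of dimension $n+1\ge2$. We work in a collar
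$U\cong M\times[0,1)$ on the pseudoconvex side, which we shrink when necessary.
Smooth means smooth up to $M$. The first two subsections recall the setting of
\cite{H1}.

\subsection{The ambient metric}
Defining functions $\rho$ of $M$ are taken to be positive on $U\setminus M$. Put
$\vt=-d^c\rho$. Then $\theta=\vt|_{TM}$ is a contact form with positive Levi
form, and $\rho$ is said to be {\em normalized by} $\theta$. Every such contact
form arises in this way. The volume form $\theta\wedge d\theta^n$ is positive for
the orientation of $M$ as the boundary of $U$.

The {\em ambient space} $\wt U$ is the canonical bundle of $X$ over $U$ with the
zero section removed, and $\calN$ is its part over $M$. We write its points
locally as $(z^0)^{n+2}dz^1\wedge\dots\wedge dz^{n+1}$ and use $(z^0,z)$ as
coordinates. Let $\wt\calE(w)$ be the space of functions of {\em weight} $w$,
that is, those locally of the form $|z^0|^{2w}u(z)$ with $u$ smooth. We identify
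$\wt\calE(0)$ with $C^\infty(U)$.

By Fefferman's theorem \cite{F}, there is an $\rs\in\wt\calE(1)$, unique modulo
$O(\rho^{n+3})$, such that locally $\rs=|z^0|^2r(z)$, where $r$ is a defining
function with
$$
(-1)^{n+1}\det\begin{pmatrix}r&r_{\conj k}\\ r_j&r_{j\conj k}\end{pmatrix}
=1+O(\rho^{n+2}).
$$
We fix one such $\rs$. The equation serves only to make this choice canonical.
The {\em ambient metric} $\wt g$ is the Lorentz K\"ahler metric with K\"ahler
form $-dd^c\rs$; it is nondegenerate up to $\calN$. The form
$\omega=-dd^c\log\rs$ descends to $U\setminus M$ and defines a K\"ahler metric
$g$ there.

Given a defining function $\rho$, set
$$
h=\rs/\rho\in\wt\calE(1),\qquad \sigma=-dd^c\log h.
$$
Then $h^{n+2}$ is a hermitian metric on the canonical bundle, and $\sigma$ is a
smooth closed real $(1,1)$-form on $U$. We have
\begin{equation}\label{omega}
\omega=\sigma-dd^c\log\rho=\sigma+\rho^{-1}d\vt-\rho^{-2}d\rho\wedge\vt,
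\end{equation}
and hence
\begin{equation}\label{vol}
\omega^{n+1}=-(n+1)\rho^{-n-2}\big(d\rho\wedge\vt\wedge d\vt^n+O(\rho)\big).
\end{equation}
A function $F\in\wt\calE(-n-1)$ is integrated over $M$ by the rule
$$
\int_MF:=\int_Mh^{n+1}F\,\theta\wedge d\theta^n.
$$
This does not depend on $\rho$, since replacing $\rho$ by $e^\up\rho$ divides
$h^{n+1}$ and multiplies $\theta\wedge d\theta^n$ by $e^{(n+1)\up}$.

\subsection{Pseudo-Einstein contact forms}
Let $\calP$ be the space of {\em CR pluriharmonic functions} on $M$, the smooth
functions that are locally real parts of CR functions. By Lewy's theorem
\cite{Lw}, a smooth CR function extends locally to a holomorphic function on the
pseudoconvex side, smooth up to $M$. So each $f\in\calP$ has local pluriharmonic
extensions. They are unique near $M$: if a pluriharmonic $u$ vanishes on a piece
of $M$, then $d^cu|_{TM}=a\theta$ is closed there, so $a=0$ and the holomorphic
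form $\pa u$ has zero boundary values. Thus $f$ extends to a smooth
pluriharmonic function on a collar, which we again call $f$.

A contact form $\theta$ is {\em pseudo-Einstein} if $\log h|_\calN$ is CR
pluriharmonic; this is the form given in \cite[Def.~5.2]{H1} to Lee's condition
\cite{L}. Locally $\log h=\log|z^0|^2+\varphi(z)$, and we may then replace
$\varphi$ by the pluriharmonic extension of $\varphi|_M$ without changing
$\theta$. Thus $\theta$ is pseudo-Einstein if and only if it normalizes a
defining function for which
$$
\sigma=0\quad\text{on a collar.}
$$
This defining function is unique near $M$, and we call it {\em adapted} to
$\theta$.

\subsection{The two Laplacians}\label{ss-lap}
Let $\wt\Delta=-\wt g^{I\conj J}\pa_I\pa_{\conj J}$ and
$\Delta=-g^{j\conj k}\pa_j\pa_{\conj k}$, with the summation convention, and let
$\langle\cdot,\cdot\rangle$ be the Riemannian inner product of $g$. Then
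$\Delta(uv)=u\Delta v+v\Delta u-\langle du,dv\rangle$ and
\begin{equation}\label{traces}
\begin{aligned}
\Delta u\cdot\omega^{n+1}&=-(n+1)\,dd^cu\wedge\omega^n,\\
\langle du,dv\rangle\,\omega^{n+1}&=2(n+1)\,du\wedge d^cv\wedge\omega^n.
\end{aligned}
\end{equation}
Put $s=\log\rs$. A function on $\wt U\setminus\calN$ that is invariant under
rotation of the fibers can be regarded as a function of $(s,z)$.

\begin{lem}\label{lap-lem}
For a function $V(s,z)$ one has
$$
\rs\wt\Delta V=\big(\pa_s^2+(n+1)\pa_s+\Delta\big)V,
$$
where $\Delta$ acts on the variable $z$.
\end{lem}

\begin{proof}
We have $-dd^ce^s=\rs(\omega-i\pa s\wedge\conj\pa s)$. The holomorphic vector
field $Z=z^0\pa/\pa z^0$ satisfies $Zs=1$ and is annihilated by $\omega$. Hence
$Z$ is orthogonal to $H=\ker\pa s\cong T^{1,0}U$, with
$\wt g(Z,\conj Z)=-\rs$ and $\wt g|_H=\rs g$. Therefore
$$
\rs\wt\Delta V=Z\conj ZV-\tr_g\big(dd^cV|_H\big).
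$$
The first term is $\pa_s^2V$. Since $ds$ vanishes on $H$ and $dd^cs=-\omega$,
the chain rule gives $dd^cV|_H=d_zd_z^cV-(\pa_sV)\,\omega$, the trace of which
is $-\Delta V-(n+1)\pa_sV$.
\end{proof}

If $F\in\wt\calE(-k)$, then $F=e^{-ks}u$, where $u=\rs^kF$ is a function of $z$.
So $\wt\Delta F\in\wt\calE(-k-1)$ and
\begin{equation}\label{shift}
\rs^{k+1}\wt\Delta F=\big(\Delta-k(n+1-k)\big)(\rs^kF).
\end{equation}
The case $k=0$ shows that $\Delta$ preserves $C^\infty(U)$.

\subsection{Residues}\label{ss-res}
A form $\alpha$ on $U\setminus M$ {\em has a pole} if $\rho^m\alpha$ is smooth
on $U$ for some $m\ge0$. Examples are $\omega$, $d\log\rho$ and all smooth
forms. Fix an arbitrary defining function $t$ and a small $\delta>0$. If
$\alpha$ has top degree and has a pole, Taylor expansion in $t$ gives
$$
\int_{\epsilon<t<\delta}\alpha
=\sum_{j=1}^{m-1}a_j\epsilon^{-j}+b\log\epsilon+O(1)\qquad(\epsilon\to0).
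$$
We set $\Res\alpha=b$. This does not depend on $\delta$, and is zero for smooth
$\alpha$.

\begin{lem}\label{res-lem}
{\rm (i)} If a $(2n+1)$-form $\beta$ has a pole, then $\Res d\beta=0$.

{\rm (ii)} If $\gamma$ is a smooth $(2n+1)$-form, then
$\Res(d\log\rho\wedge\gamma)=\int_M\gamma$ for every defining function $\rho$.

{\rm (iii)} If $u,v\in C^\infty(U)$, then
$\Res(u\Delta v\cdot\omega^{n+1})=\Res(v\Delta u\cdot\omega^{n+1})$.
\end{lem}

\begin{proof}
(i) By Stokes' theorem the integral is a constant plus $\int_{t=\epsilon}\beta$.
The latter is a power of $\epsilon$ times a smooth function of $\epsilon\ge0$,
so no logarithm occurs.

(ii) As $d\log\rho-d\log t$ is smooth, we may take $\rho=t$. The integral is
then $-\int_\epsilon^\delta\big(\int_{t=\tau}\gamma\big)d\tau/\tau
=\log\epsilon\int_M\gamma+O(1)$.

(iii) By \eqref{traces} and \eqref{type},
$$
(u\Delta v-v\Delta u)\,\omega^{n+1}
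=-(n+1)\,d\big((u\,d^cv-v\,d^cu)\wedge\omega^n\big),
$$
and (i) applies.
\end{proof}

Consider the polynomial
$$
p(x)=\prod_{k=1}^n\big(x-k(n+1-k)\big),\qquad p(0)=b_n.
$$

\begin{prop}\label{key}
For $u\in C^\infty(U)$ and $F\in\wt\calE(-1)$, one has
\begin{equation}\label{key-eq}
\int_Mu\,\wt\Delta^nF
=\frac{-1}{n+1}\Res\big(p(\Delta)u\cdot\rs F\,\omega^{n+1}\big).
\end{equation}
If $u$ is pluriharmonic, then $p(\Delta)u=b_nu$.
\end{prop}

\begin{proof}
By \eqref{vol} and Lemma \ref{res-lem} (ii), every $G\in\wt\calE(-n-1)$
satisfies
$$
\int_MG=\frac{-1}{n+1}\Res\big(\rs^{n+1}G\,\omega^{n+1}\big).
$$
Take $G=u\wt\Delta^nF$. Using \eqref{shift} for $k=1,\dots,n$, we get
$\rs^{n+1}G=u\,p(\Delta)(\rs F)$, and Lemma \ref{res-lem} (iii) moves
$p(\Delta)$ onto $u$. The last assertion holds because pluriharmonic functions
satisfy $\Delta u=0$.
\end{proof}

\section{$P$-prime operator}

\subsection{Definition and a residue formula}
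In this section $\rho$ is any defining function, normalized by a contact form
$\theta$.

\begin{lem}\label{pp-lem}
If $f\in\calP$, then $\wt\Delta(f\log h)\in\wt\calE(-1)$ and
$$
\rs\wt\Delta(f\log h)\,\omega^{n+1}
=(n+1)\big(f\sigma+2\,d\log\rho\wedge d^cf\big)\wedge\omega^n.
$$
\end{lem}

\begin{proof}
Since $\log h=s-\log\rho$ and $\Delta f=0$, Lemma \ref{lap-lem} gives
$$
\rs\wt\Delta(f\log h)=(n+1-\Delta\log\rho)f+\langle d\log\rho,df\rangle.
$$
The right-hand side depends only on $z$, and $\wt\Delta(f\log h)$ is smooth up
to $\calN$; this proves the first claim. For the second, use \eqref{traces} and
$\omega+dd^c\log\rho=\sigma$.
\end{proof}

\begin{defn}
The {\em critical GJMS operator} and the {\em $P$-prime operator} are
$$
Pu=\wt\Delta^{n+1}u\big|_\calN\quad(u\in C^\infty(U)),\qquad
P'f=-\wt\Delta^{n+1}(f\log h)\big|_\calN\quad(f\in\calP).
$$
\end{defn}

Proposition \ref{key}, with $u=f_1$ and $F=\wt\Delta(f_2\log h)$, now reads
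\begin{equation}\label{pairing}
\int_Mf_1P'f_2
=b_n\Res\Big(\big(f_1f_2\,\sigma+2f_1\,d\log\rho\wedge d^cf_2\big)
\wedge\omega^n\Big)
\end{equation}
for $f_1,f_2\in\calP$. This is all that \S4 needs from the present section.

\subsection{Self-adjointness}
The next theorem contains \cite[Th.~4.5]{H1}, since Stein manifolds are
K\"ahler. The self-adjointness of $P$ goes back to \cite{GG}, and the
pseudo-Einstein case of (iii) is due to Marugame \cite{M}.

\begin{thm}\label{selfadj}
{\rm (i)} For $u_1,u_2\in C^\infty(U)$ one has $\int_Mu_1Pu_2=\int_Mu_2Pu_1$.
Moreover, $Pu$ depends only on $u|_M$, and $P'$ depends on $\rho$ only through
$\theta$.

{\rm (ii)} For $f_1,f_2\in\calP$, put $\beta=f_1d^cf_2-f_2d^cf_1$. Then
$$
\int_M(f_1P'f_2-f_2P'f_1)=2b_n\int_M\beta\wedge\sigma^n.
$$

{\rm (iii)} The operator $P'$ is formally self-adjoint on $\calP$ if $\theta$ is
pseudo-Einstein. It is so for every $\theta$ if $M$ is the boundary of a
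relatively compact strictly pseudoconvex domain $D$ in a K\"ahler manifold.
\end{thm}

\begin{proof}
(i) Taking $F=\wt\Delta u_2$ in \eqref{key-eq}, we get
$$
\int_Mu_1Pu_2
=\frac{-1}{n+1}\Res\big(p(\Delta)u_1\cdot\Delta u_2\cdot\omega^{n+1}\big),
$$
which is symmetric by Lemma \ref{res-lem} (iii). In particular, if $u|_M=0$,
then $\int_MvPu=0$ for all $v$, and so $Pu=0$. Replacing $\rho$ by $e^\up\rho$
adds $P(\up f)$ to $P'f$, and this term vanishes when $\up|_M=0$.

(ii) By \eqref{pairing}, the left-hand side is $2b_n$ times the residue of
$$
d\log\rho\wedge\beta\wedge\omega^n
=\sum_{k=0}^n\binom nk\rho^{-k-1}d\rho\wedge\beta\wedge d\vt^k\wedge\sigma^{n-k},
$$
where we have used \eqref{omega}. As
$d\beta=df_1\wedge d^cf_2-df_2\wedge d^cf_1$, the forms
$\beta\wedge d\vt^k\wedge\sigma^{n-k}$ are closed by \eqref{type}. So the terms
with $k\ge1$ are differentials of forms with a pole, and have no residue. The
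term with $k=0$ has residue $\int_M\beta\wedge\sigma^n$.

(iii) If $\theta$ is pseudo-Einstein, use the adapted defining function, for
which $\sigma=0$. In the second case, extend the hermitian metric $h^{n+2}$ from
a smaller collar to $\conj D$. This extends $\sigma$ as a closed $(1,1)$-form.
Theorem \ref{hartogs} extends $f_1$ and $f_2$ pluriharmonically to $\conj D$.
Then $\beta\wedge\sigma^n$ is closed on $\conj D$ by \eqref{type}, and its
integral over $M$ is zero.
\end{proof}

\section{$Q$-prime curvature}

\subsection{Definition and invariance of the integral}\label{ss-inv}
Let $\theta$ be pseudo-Einstein, and let $\rho$ be adapted to it. Then
$\log h=s-\log\rho$ is pluriharmonic, and Lemma \ref{lap-lem} and the Leibniz
rule give
\begin{equation}\label{logsq}
\rs\wt\Delta(\log h)^2=2-\|d\log\rho\|^2.
\end{equation}
Hence $\wt\Delta(\log h)^2\in\wt\calE(-1)$, and the following makes sense.

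\begin{defn}
The {\em $Q$-prime curvature} of $\theta$ and its {\em total integral} are
$$
Q'=\wt\Delta^{n+1}(\log h)^2\big|_\calN,\qquad \conj Q'=\int_MQ'.
$$
\end{defn}

\begin{thm}\label{main}
Let $M$ be a compact strictly pseudoconvex real hypersurface in a complex
manifold of dimension $n+1\ge2$; for instance, the boundary of a relatively
compact strictly pseudoconvex domain in a Stein manifold. Then $\conj Q'$ has
the same value for all pseudo-Einstein contact forms on $M$.
\end{thm}

\begin{proof}
Let $\rho$ and $\wh\rho$ be adapted to two such forms. Then
$\up=\log h-\log\wh h$ is a smooth pluriharmonic function on the collar, and
$$
(\log\wh h)^2-(\log h)^2=-\up\log h-\up\log\wh h.
$$
Thus $\wh Q'-Q'=P'\up+\wh P'\up$. Since $\sigma=0$, formulas \eqref{pairing} and
\eqref{omega} give
$$
\int_MP'\up
=2b_n\Res\big(\rho^{-n-1}d\rho\wedge d^c\up\wedge d\vt^n\big)
=-\frac{2b_n}{n}\Res\,d\big(\rho^{-n}d^c\up\wedge d\vt^n\big),
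$$
which is zero by Lemma \ref{res-lem} (i). The same holds for $\wh P'\up$.
\end{proof}

\subsection{The total integral as a logarithmic coefficient}
The formula of \cite[Th.~5.6]{H1} is another case of Proposition \ref{key}.
Recall that the cutoff function $t$ in the definition of $\Res$ is arbitrary.

\begin{thm}\label{volume}
If $\rho$ is adapted to a pseudo-Einstein contact form, then
\begin{equation}\label{volume-eq}
\frac{(-1)^n}{(n!)^3}\,\conj Q'
=\Res\big(\|d\log\rho\|^2dv_g\big)
=\frac{-2}{(n+1)!}\Res\Big(\frac{d\vt}{\rho}\Big)^{n+1},
\end{equation}
where $dv_g=\omega^{n+1}/(n+1)!$.
\end{thm}

\begin{proof}
By \eqref{key-eq} with $u=1$ and by \eqref{logsq},
$$
\conj Q'=\frac{-b_n}{n+1}\Res\Big(\big(2-\|d\log\rho\|^2\big)\omega^{n+1}\Big).
$$
The first equality follows because
$\omega^{n+1}=d(\rho^{-1}\vt\wedge\omega^n)$ has no residue. For the second,
note that $\rho^{-1}d\vt=\omega-d\log\rho\wedge d^c\log\rho$, so that
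\eqref{traces} gives
$2(\rho^{-1}d\vt)^{n+1}=(2-\|d\log\rho\|^2)\,\omega^{n+1}$.
\end{proof}

\begin{rem}
Formula \eqref{volume-eq} also confirms that the choice of $\rs$ is immaterial.
If $\rs$ is changed by $O(\rho^{n+3})$ and $h$ is kept, then $\rho$ changes by
$O(\rho^{n+3})$ and $(\rho^{-1}d\vt)^{n+1}$ changes by a smooth form. Since CR
diffeomorphisms extend to biholomorphisms of collars by Lewy's theorem,
$\conj Q'$ is an invariant of the CR structure alone.
\end{rem}

\section{Appendix: Pluriharmonic extension to K\"ahler domains}

The second half of Theorem \ref{selfadj} (iii) used a theorem of Hartogs type.
Such theorems are proved in \cite{BF} for domains in $\bC^{n+1}$, and in the
appendix of \cite{H1} for K\"ahler domains with connected boundary and $n\ge2$.
We include a proof that covers all $n\ge1$. Its method, to show by an integral
identity that the harmonic extension has the required property, is classical;
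compare Siu \cite{S} and Wood \cite{Wo}, and also Wang \cite{Wa} for CR
functions.

\begin{thm}\label{hartogs}
Let $D$ be a relatively compact domain with smooth strictly pseudoconvex
boundary $M$ in a K\"ahler manifold $(X,\kappa)$ of dimension $n+1\ge2$. Then
every $f\in\calP$ extends to a pluriharmonic function in $C^\infty(\conj D)$.
\end{thm}

\begin{proof}
Let $u\in C^\infty(\conj D)$ be the $\kappa$-harmonic function with boundary
value $f$. Near $M$ we have $u=f-a\rho$, where $a$ is smooth and $f$ denotes the
extension to the collar. So on $TM$ we have $d^cu=d^cf+a\theta$ and
$dd^cu=d(a\theta)$. As $d^cf$ and $\kappa$ are closed, Stokes' theorem gives
$$
\int_D(dd^cu)^2\wedge\kappa^{n-1}
=\int_M(d^cf+a\theta)\wedge d(a\theta)\wedge\kappa^{n-1}
=\int_Ma^2\,\theta\wedge d\theta\wedge\kappa^{n-1}.
$$
This is nonnegative, because $d\theta$ and $\kappa$ are positive $(1,1)$-forms
on $\ker\theta$. On the other hand, the eigenvalues $\lambda_j$ of $dd^cu$ with
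respect to $\kappa$ have sum zero, and therefore
$$
(dd^cu)^2\wedge\kappa^{n-1}
=\frac{\sum_{j\ne k}\lambda_j\lambda_k}{n(n+1)}\,\kappa^{n+1}
=-\frac{\sum_j\lambda_j^2}{n(n+1)}\,\kappa^{n+1}.
$$
Hence all the $\lambda_j$ vanish, and $u$ is pluriharmonic.
\end{proof}

\end{document}
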